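# Detectability in power subgroups is $\Pi^0_2$-complete

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gardam calls a group law detectable in power subgroups if it passes from $G^m$ and $G^n$ to $G$ whenever $m$ and $n$ are coprime, and he asked which laws have this property. We prove that they form a $\Pi^0_2$-complete set, so no algorithm recognises them, even with an oracle for the halting problem. For each fixed pair of coprime exponents greater than 1, such as squares and cubes, the problem is $\Sigma^0_1$-complete. The laws that we construct are all detectable among finite groups. The proof rests on a two-variable word that determines its arguments, up to conjugacy, in free Burnside groups of large odd exponent.

## 1. Introduction

When $m$ and $n$ are coprime, a group $G$ is the product of its power subgroups $G^m=\langle g^m: g\in G\rangle$ and $G^n$. Which of their common laws must $G$ inherit?

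**Definition 1.1** ([Gar17]). A law $v$ is *$(m,n)$-detectable* if it holds in every group $G$ for which it holds in $G^m$ and $G^n$. It is *detectable in power subgroups* if it is $(m,n)$-detectable for all coprime $m,n\ge1$.

Laws that fail this test were found in [NNN62]. Venkataraman [Ven16] showed that commutativity passes it among finite groups. Gardam [Gar17] proved that every law defining a locally nilpotent variety is detectable, and that the metabelian law is not. He then asked for a classification of the detectable laws [Gar17, Question 3].

His counterexamples are finite groups, and his positive results reduce to finite groups. One might therefore hope for a finite test. We show that there is none, because the exponents at which a law is detected can encode any recursively enumerable set.

**Theorem A.** *Let $p$ be an odd prime. There is an algorithm which, given a machine enumerating a set $W$ of primes, outputs a law $v_W$ with the following property. For coprime $m$ and $n$, the law $v_W$ fails to be $(m,n)$-detectable if and only if one of $m,n$ is divisible by $p$ and the other by a prime outside $W$. No finite group witnesses such a failure.*

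This determines the exact complexity of the classification problem.

**Corollary B.**

1. *The set of laws that are detectable in power subgroups is $\Pi^0_2$-complete.*
2. *For all coprime $m,n>1$, the set of $(m,n)$-detectable laws is $\Sigma^0_1$-complete.*
3. *There is a law for which the set of primes $r\neq3$ such that it is $(3,r)$-detectable is not recursive.*

Undecidability in varieties of groups has a long history, surveyed in [KS95]. In particular, Kleiman [Kle82] found a finitely based variety whose laws do not form a recursive set, and Kharlampovich [Kha95] proved undecidability results for Burnside varieties. The problem of whether one law implies another is recursively enumerable, however. By Corollary B, detectability remains undecidable even if that problem is solved by an oracle. To reach this level we must prove that certain laws are detectable for all exponents at once, although they hold in infinite finitely generated groups of finite exponent.

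The main tool concerns the free Burnside group $B(2,e)$. Let $\mathcal T$ be the set of finite binary trees: it consists of a leaf $\bullet$ and all ordered pairs $(\tau',\tau'')$ of trees.

**Theorem C.** *There are a word $w\in F(x,y)'$ and an integer $n_0$ such that the following hold in $B=B(2,e)$ for every odd $e\ge n_0$.*

1. *Centralisers of non-trivial elements are cyclic. If $x$ and $y$ do not commute, then $w(x,y)$ generates its own centraliser and determines the pair $(x,y)$ up to conjugacy.*
2. *There is a function $T\colon B\setminus\{1\}\to\mathcal T$, taking equal values on conjugate elements and on commuting elements, such that $T(w(x,y))=(T(x),T(y))$ whenever $x$ and $y$ do not commute.*
3. *Let $\nu$ be a conjugation-invariant function from the non-commuting pairs of $B$ to a finite abelian group $Z$. There is a central extension of $B$ by $Z$ in which $w(x,y)^e=\nu(\bar x,\bar y)$ whenever the images $\bar x,\bar y\in B$ do not commute.*

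Several ideas here have precedents. Words that determine their arguments in *free* groups are the C-test words of Ivanov [Iva98] and Lee [Lee02]. Central extensions of Burnside groups with independent central relators are due to Adian [Adi79] and Ashmanov–Olshanskii; see [Ols91, §31]. Using terms as independent operation symbols is a standard device in equational logic [McN76], and the simulation of Minsky machines is a main theme of [KS95]. Our approximation of $B$ by hyperbolic groups is that of Delzant–Gromov [DG08] and Coulon [Cou14]. Lifting a tuple to a stage where its energy is large is a strategy of Coulon–Steenbock [CSt22]; see also [CSe21].

Section 2 collects the background. We construct $w$ in Section 3 and prove Theorem C in Section 4. Section 5, which uses only the statement of Theorem C, proves Theorem A and Corollary B. Section 6 lists open problems.

## 2. Basic notions

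**Notation.** We write $g^h=h^{-1}gh$ and $[g,h]=g^{-1}g^h$. Longer commutators are left-normed, and $[P,{}_iG]=[P,G,\dots,G]$ with $i$ copies of $G$. The centraliser of $g$ is $C(g)$, and the length of a word $u$ is $|u|$. Pairs $\mathbf x=(x,y)$ are conjugated simultaneously.

### 2.1. Algebra

The following upper bound is a form of an observation in [Gar17, §5.1].

**Lemma 2.1.** *The triples $(v,m,n)$ such that $v$ is $(m,n)$-detectable form a recursively enumerable set.*

*Proof.* Let $v\in F_k$, and let $G$ be the quotient of $F_k$ by the values of $v$ on $F_k^m$ and on $F_k^n$. Then $G^m$ and $G^n$ satisfy $v$, and $G$ maps onto every $k$-generated subgroup of any group with this property. So $v$ is $(m,n)$-detectable exactly when the word $v$ is trivial in $G$, whose presentation is recursively enumerable. ∎

We use these standard facts (see [Rob96, Chapter 5] for background).

* **(N1)** In a nilpotent group the $p$-elements form a subgroup. If it is trivial, then $p$-th roots are unique.
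*  **(N2)** Suppose an element of a finitely generated nilpotent group is trivial in every quotient of prime power order coprime to $n$. Then its order divides a power of $n$.
* **(N3)** We have $[P,\gamma_i(G)]\le[P,{}_iG]$ for $P\trianglelefteq G$. The value of a word in $\gamma_4(F_k)$ does not change when its arguments are multiplied by elements of the third centre $Z_3(G)$.

Call a group *tame* if it has no involutions and the centraliser of each non-trivial element is abelian and malnormal. In a tame group, commutation is transitive on non-trivial elements. If $g,h$ do not commute, then neither do $g^{2^i},h^{2^j}$, nor $g,g^h$. Nor do $[g,h]$ and $[g,h]^g$, since otherwise $C([g,h])$ would contain $g$, then $g^h$, and then $h$.

### 2.2. Small cancellation

Let $G$ act on a space $X$, and let $\mathcal Q$ be a $G$-invariant family of pairs $(H,Y)$ with $Y\subseteq X$ and $H\le\operatorname{Stab}(Y)$. The *cone-off* $\dot X$ is obtained by attaching a hyperbolic cone of radius $\rho$ along each $Y$ [Cou14, §§4–5]. Its apices are at distance at least $2\rho$ from each other and at least $\rho$ from $X$. A point at distance at least $\rho-t$ from every apex is within $t$ of $X$. For points of $X$,

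$$d_{\dot X}\le d_X,\qquad\text{and}\qquad d_X\le\pi\sinh(d_{\dot X}/2)\ \text{ if } d_{\dot X}<2\rho. \tag{2.1}$$

Let $K$ be generated by the subgroups $H$, and put $\bar G=G/K$ and $\bar X=\dot X/K$.

**Theorem 2.2** ([Cou14, Proposition 3.15 and Theorem 6.11]; see also [Cou18, Theorem 4.8]). *There are positive constants $\delta_0,\delta,\Delta_0,\rho_0$ with the following property. Let $\rho\ge\rho_0$, and let $G$ act properly and cocompactly on a proper geodesic $\delta'$-hyperbolic space $X$, with $\delta'\le\delta_0$. Suppose that:*

* *$\mathcal Q/G$ is finite, each $Y$ is strongly quasi-convex, and $H$ acts cocompactly on $Y$;*
* *for distinct pairs, the $5\delta'$-neighbourhoods of the sets $Y$ meet in diameter at most $\Delta_0$;*
* *non-trivial elements of the subgroups $H$ have translation length at least $10\pi\sinh\rho$.*

*Then:*

1. *$\bar X$ is proper, geodesic and $\delta$-hyperbolic, and $\bar G$ acts on it properly and cocompactly;*
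2. *$\operatorname{Stab}(Y)/H$ maps isomorphically onto the stabiliser in $\bar G$ of the image of the apex over $Y$;*
3. *a non-trivial element of $K$ moves each $z\in\dot X$ by at least $\min\{2t,\rho/5\}$, where $t$ is the distance from $z$ to the set of apices.*

We fix these constants from now on.

### 2.3. Admissible actions

Let $\ell(g)$ denote stable translation length. We fix $\sigma$, a large enough multiple of $\delta$, so that the following standard facts hold in proper geodesic $\delta$-hyperbolic spaces [CDP90, Cou14].

* **(H1)** Let $g$ move both ends of a geodesic $\gamma$ by at most $r$. Then it moves each point of $\gamma$ by at most $r+\sigma$. Moreover, for some $t$ with $|t|\le r$ we have $d(g\gamma(s),\gamma(s+t))\le\sigma$ whenever $\gamma(s)$ is at least $r+\sigma$ from both ends.
* **(H2)** A finite group of isometries moves some point by at most $\sigma$.
* **(H3)** Let $\ell(g)>0$, and call a geodesic joining the fixed points of $g$ at infinity an *axis*. A point at distance $t$ from an axis is moved by at most $\ell(g)+2t+\sigma$, and by at least $2t-\sigma$ if $\ell(g)\ge\sigma$.
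* **(H4)** For all $g$ and $o$, the number $\max\{0,d(g^2o,o)-d(go,o)\}$ is within $\sigma$ of $\ell(g)$.

Put $A=20\sigma+20\pi\sinh(8\sigma)$.

**Definition 2.3.** An action of $G$ on $X$ is *admissible* if:

* **(A1)** $X$ is proper, geodesic and $\delta$-hyperbolic, and the action is proper and cocompact;
* **(A2)** finite subgroups of $G$ are cyclic of odd order, and non-trivial elements of finite order have finite centralisers;
* **(A3)** for non-commuting $g,h$, the points moved at most $6\sigma$ by both form a set of diameter at most $A$.

**Lemma 2.4.** *In an admissible action, $G$ is tame and centralisers of non-trivial elements are cyclic. For non-commuting $g,h$ and $r\ge0$, the points moved at most $r$ by both form a set of diameter at most $A+2\sigma+10r$.*

*Proof.* If $g\ne1$ has finite order, then $C(g)$ is finite. Hence so is its normaliser, which is therefore cyclic and equal to $C(g)$. If $g$ has infinite order, it lies in a unique maximal virtually cyclic subgroup of the hyperbolic group $G$. This subgroup has no involutions, so it maps onto $\mathbb Z$ with finite kernel, and the kernel is trivial by (A2). Again $C(g)$ is cyclic and self-normalising. It follows that $G$ is tame.

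Let $g,h$ move both ends of a geodesic by at most $r$. The elements $[g,h]$ and $[g,h]^g$ are words of length at most 6 with exponent sums zero. By (H1), they move by at most $6\sigma$ every point of the geodesic that is at least $5r+\sigma$ from both ends. They do not commute, so (A3) gives the bound. ∎

The *energy* of a pair is $E(x,y)=\inf_o\max\{d(xo,o),d(yo,o)\}$. Note that $\ell(u(\mathbf x))\le|u|E(\mathbf x)$ for each word $u$.

## 3. A word that determines its arguments

We first work on $\mathbb R$-trees, and then pass to admissible actions by a limiting argument.

### 3.1. Actions on trees

Let a tame group act on an $\mathbb R$-tree. Write $\|g\|$ for translation length and $\operatorname{Ax}(g)$ for the axis of a hyperbolic element. We assume:

* **(T1)** for non-commuting $g,h$ and $r\ge0$, the points moved at most $r$ by both form a set of diameter at most $10r$;
* **(T2)** centralisers of hyperbolic elements are torsion-free.

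An element $f$ commuting with a hyperbolic element $g$ translates $\operatorname{Ax}(g)$ by $\|f\|$. The infimum defining the energy is attained, and

$$E(x,y)\le\max\{\|x\|,\|y\|,\|xy\|\}. \tag{3.1}$$

Indeed, if the characteristic subtrees of $x$ and $y$ meet, then $E=\max\{\|x\|,\|y\|\}$. If they are at distance $t>0$, then $\|xy\|=\|x\|+\|y\|+2t\ge E$ [CM87, §1].

**Lemma 3.1.** *Let $L_i$ ($i\in\mathbb Z$) be lines containing segments $[\alpha_i,\omega_i]$ of length greater than $2b$. Suppose that the nearest-point projections of $L_{i-1}$ and $L_{i+1}$ to $L_i$ lie within $b$ of $\alpha_i$ and of $\omega_i$ respectively. Let $S_i$ be $[\alpha_i,\omega_i]$ with length $b$ removed from each end. Then the $S_i$ lie in order on a geodesic, and the interior of $S_i$ is disjoint from $L_{i\pm1}$.*

*Proof.* The last claim holds because $L_i\cap L_{i\pm1}$ lies in the projection. The geodesic from an interior point of $S_i$ to an interior point of $S_{i+1}$ leaves $L_i$ within $b$ of $\omega_i$, and joins $L_{i+1}$ within $b$ of $\alpha_{i+1}$. So the path through all the $S_i$ is locally geodesic, hence geodesic. ∎

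**Lemma 3.2.** *Let $u$ be hyperbolic and $v\notin C(u)$. Then $g=[u^{64},v]$ is non-trivial, and $\|f\|\ge2\|u\|$ for every non-trivial $f\in C(g)$.*

*Proof.* We have $g=u^{-64}(u^v)^{64}$, so $g$ does not commute with $u$. Put $L_0=\operatorname{Ax}(u)$, $L_1=u^{-64}\operatorname{Ax}(u^v)$ and $L_{i+2}=gL_i$. By (T1), the projection of $L_{-1}=\operatorname{Ax}(u^v)$ to $L_0$ has length at most $10\|u\|$. The projection of $L_1$ to $L_0$ is its translate by $u^{-64}$. The two projections to $L_1$ behave in the same way.

By Lemma 3.1 with $b=10\|u\|$, the element $g$ is hyperbolic and its axis shares a segment of length $44\|u\|$ with $\operatorname{Ax}(u)$. As $f$ does not commute with $u$, (T1) gives $44\|u\|\le10\max\{\|u\|,\|f\|\}$. ∎

**Lemma 3.3.** *Let $g$ be hyperbolic and $s_1,\dots,s_k\notin C(g)$, and suppose that all these elements move some point $o$ by at most $\beta$. Let $D_i\|g\|>24\beta$ and $h=g^{D_1}s_1\cdots g^{D_k}s_k$. Extend $s_i,D_i$ periodically, and define $f_1=1$ and $f_{i+1}=f_ig^{D_i}s_i$ for $i\in\mathbb Z$.*

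*Then $h$ is hyperbolic. Its axis passes in order through segments $S_i\subseteq L_i=f_i\operatorname{Ax}(g)$ of length $D_i\|g\|-24\beta$, separated by gaps of length at most $26\beta$. The interior of $S_i$ is disjoint from $L_{i\pm1}$.*

*Proof.* The projection $o'$ of $o$ to $\operatorname{Ax}(g)$ is moved at most $2\beta$ by each $s_i$. By (T1), the projection of $s_i^{\pm1}\operatorname{Ax}(g)$ to $\operatorname{Ax}(g)$ has length at most $10\beta$, so it lies within $12\beta$ of $o'$. Apply Lemma 3.1 with $\alpha_i=f_io'$, $\omega_i=f_ig^{D_i}o'$ and $b=12\beta$. ∎

**Lemma 3.4.** *There is a fixed word $a\in F(x,y)'$ such that, for every non-commuting pair of energy $E>0$, we have $\|a\|\ge2E$ and $x,y\notin C(a)$.*

*Proof.* Write $u*v=[u^{64},v^{64}]$, and put
$$u=x*y,\qquad u_1=u*(xy),\qquad u_2=u*(yx).$$
By Lemma 3.2 and (3.1), one of $\|u\|$ and $\|xy\|=\|yx\|$ is at least $E$. By Lemma 3.2 again, either $u_i=1$ or every non-trivial element of $C(u_i)$ has length at least $2E$. In the second case $x,y\notin C(u_i)$. Since $u\ne1$, and $xy$ does not commute with $yx=(xy)^x$, the $u_i$ are not both trivial.

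Let $b=\max\{|u_1|,|u_2|\}$ and $a=u_1^{20b}u_2$. If $u_1$ and $u_2$ commute, comparing lengths shows that $a\neq1$. Then $a$ commutes with a non-trivial $u_i$, and we are done.

Otherwise apply Lemma 3.3 with $k=1$ and $\beta=bE$. It shows that $\|a\|\ge16bE$, and that the axes of $a$ and $u_1$ share a segment of length $16bE$. If $x$ or $y$ commuted with $a$, then it and $u_1$ would both move this segment by at most $bE$, contradicting (T1). ∎

Let $D$ be an integer that is large in terms of $|a|$, as required in the next proof. We define

$$w=\prod_{i=1}^{10}a^{iD}s_i,\qquad (s_1,\dots,s_{10})=(x,x,x,y,x,y^{-1},x^{-1},x^{-1},x^{-1},x^{-1}).$$

This word lies in $F(x,y)'$.

**Proposition 3.5.** *Let $\mathbf x$ be a non-commuting pair of positive energy. Then $\|w(\mathbf x)\|\ge2E(\mathbf x)$. If $w(\mathbf x')$ commutes with $w(\mathbf x)$ and has the same translation length, then $\mathbf x'$ is conjugate to $\mathbf x$ by a power of $w(\mathbf x)$.*

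*Proof.* Apply Lemma 3.3 with $g=a$ and $\beta=|a|E(\mathbf x)\le|a|\,\|a\|$. Rescale so that $\|a\|=1$, and write $O(1)$ for quantities bounded in terms of $|a|$ alone. Then $\|w(\mathbf x)\|=55D+O(1)$, which proves the first claim.

The pair $\mathbf x'$ is also non-commuting and of positive energy. We use primes for the objects attached to it. Equality of translation lengths gives $\|a'\|=1+O(1/D)$, and the two values of $w$ have a common axis $L$.

The segment $I_i=L_i\cap L$ contains $S_i$ and misses the interiors of $S_{i\pm1}$. So its length is $\bar\imath D+O(1)$, where $\bar\imath\in\{1,\dots,10\}$ is the residue of $i$. The same holds for the segments $I_j'$.

Each $S_j'$ overlaps some $S_i$ in length at least $D/2-O(1)$. By (T1), the elements $f_j'a'f_j'^{-1}$ and $f_iaf_i^{-1}$ commute. So $I_j'=I_i$, and comparing lengths gives $i\equiv j\pmod{10}$. Consecutive values of $j$ give values of $i$ that differ by at most 1. Hence $i-j$ is a constant multiple of 10. After conjugating $\mathbf x'$ by a power of $w(\mathbf x)$, we may assume that $i=j$ throughout.

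Since $f_1=f_1'=1$, we have $C(a')=C(a)$. By malnormality, $c_j=f_j^{-1}f_j'$ lies in $C(a)$, and $c_1=1$. Putting $t=aa'^{-1}\in C(a)$, the recursions for $f_j$ and $f_j'$ give

$$s_j'=(c_j^{-1}t^{jD})\,s_j\,c_{j+1}\qquad(1\le j\le10).$$

By malnormality, an element of $C(a)xC(a)$ has a unique expression as such a product. Taking $j=1,2,3,5$, we obtain

$$c_2=c_3=c_4=c_6,\qquad t^D=c_2^{-1}t^{2D}=c_3^{-1}t^{3D}=c_5^{-1}t^{5D}.$$

So $t^D=1$, and $t=1$ by (T2). Therefore $c_2=c_3=c_4=c_5=1$. The cases $j=1$ and $j=4$ now read $x'=x$ and $y'=y$. ∎

### 3.2. Pairs of large energy

**Proposition 3.6.** *There is $E_0\ge7\sigma+1$ such that the following hold in every admissible action, for every non-commuting pair $\mathbf x$ with $E(\mathbf x)\ge E_0$.*

1. *$\ell(w(\mathbf x))>E(\mathbf x)$.*
2. *If $w(\mathbf x')$ commutes with $w(\mathbf x)$ and has the same stable length, then $\mathbf x'$ is conjugate to $\mathbf x$ by a power of $w(\mathbf x)$.*
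3. *$w(\mathbf x)$ generates its centraliser.*

*Proof.* Take a sequence of admissible actions $(G_j,X_j)$ and non-commuting pairs $\mathbf x_j$ with energies $E_j\to\infty$. Choose points $o_j$ moved at most $E_j+1$ by $\mathbf x_j$. An ultralimit of the pointed spaces $(X_j/E_j,o_j)$ is an $\mathbb R$-tree. The sequences $(g_j)$ with $d(g_jo_j,o_j)=O(E_j)$ form a subgroup of the ultraproduct of the $G_j$, and this subgroup acts on the tree.

By (H4), $\|(g_j)\|=\lim\ell(g_j)/E_j$. By Lemma 2.4, the group is tame and satisfies (T1) and (T2). The limit pair does not commute and has energy 1. Proposition 3.5 therefore rules out a sequence of counterexamples to (1).

Now suppose that the pairs $\mathbf x_j,\mathbf x_j'$ are counterexamples to (2). By (1), $E(\mathbf x_j')=O(E_j)$, so some point $o_j'$ is moved $O(E_j)$ by $\mathbf x_j'$. By (H3), both $o_j$ and $o_j'$ are within $O(E_j)$ of a common axis of the two values of $w$. After conjugating $\mathbf x_j'$ by a power of $w(\mathbf x_j)$, we may assume that $d(o_j,o_j')=O(E_j)$. Then $(\mathbf x_j')$ is a pair in the limit group, and Proposition 3.5 gives a contradiction.

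For (3), let $g$ commute with $w(\mathbf x)$ and apply (2) to $\mathbf x^g$. For some $i$, the element $gw(\mathbf x)^{-i}$ commutes with both entries of $\mathbf x$, so it is trivial. ∎

## 4. Central extensions of Burnside groups

To prove Theorem C we approximate $B(2,e)$ by admissible actions. At each stage, a pair either has large energy or comes from the previous stage.

We choose the constants in this order. Let $\varphi(t)=\pi\sinh(t+1)$, and put

$$M_1=|w|\varphi(E_0),\quad M_2=|w|\varphi(M_1),\quad \rho=\max\{\rho_0,1000(M_2+A+\sigma)\},\quad R=\rho/100.$$

Choose $0<\lambda\le1/2$ with $\lambda\delta\le\delta_0$ and $\lambda(A+12\sigma+10)\le\Delta_0$. Choose an integer $J>\pi\sinh(3\sigma)/\lambda$, and put $\varepsilon=\min\{1,\sigma/J\}$. Finally, take $n_0\ge10\pi\sinh(\rho)/(\lambda\varepsilon)$ and an odd integer $e\ge n_0$.

### 4.1. One quotient

Let $(G,X)$ be admissible, with $\ell(g)\ge\varepsilon$ for all $g$ of infinite order. For a maximal cyclic subgroup $C$, let $\ell(C)$ be the stable length of a generator. Call $C$ *selected* if it is infinite and $\ell(C)\le1$. Call it *short* if $\lambda\ell(C)\le M_1$. Finite and selected subgroups are short.

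A selected subgroup $C=\langle g\rangle$ acts cocompactly on its cylinder $Y_C$, which is strongly quasi-convex and has stabiliser $C$. Points within $5\delta$ of $Y_C$ are moved at most $1+\sigma$ by $g$, provided $\sigma$ was chosen large enough [Cou14, Lemmas 2.31 and 2.32].

By Lemma 2.4 and our choice of constants, Theorem 2.2 applies to the rescaled space $\lambda X$ and the family of pairs $(C^e,Y_C)$. We obtain $\dot X$, $K$, $\bar G$ and $\bar X$. Lengths and energies in $G$ refer to $X$, and those in $\bar G$ refer to $\bar X$. In particular $\ell(\bar g)\le\lambda\ell(g)$. Unless stated otherwise, displacements in this subsection are measured in $\dot X$ or $\bar X$.

Call a point of $\dot X$ or $\bar X$ *thick* if it is at least $\rho/2$ from every apex. Points of $\lambda X$ are thick. We use three observations repeatedly. The first two follow from the definition of the quotient metric and from Theorem 2.2(3), and the third from the spacing of the apices.

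* **(O1)** If $\bar g$ moves $\bar z$ by less than $r$, then some lift of $\bar g$ moves $z$ by less than $r$.
* **(O2)** Let $z$ be at least $\rho/10$ from every apex, and let $g$ move $z$ by less than $\rho/10$. Then $\bar g$ moves $\bar z$ by the same amount, and $\bar g=1$ only if $g=1$.
* **(O3)** If $\bar g$ moves $\bar z$ by at most $r$, then it fixes any apex at distance less than $\rho-r/2$ from $\bar z$.

Apex stabilisers in $\bar G$ are cyclic. So by (O3), a point moved at most $r$ by two non-commuting elements is within $r/2$ of the image of $\lambda X$.

**Lemma 4.1.** *Let $g$ move a thick point $z$ by less than $R$, and let $\bar g$ move $\bar z'$ by less than $R$. Then one of the following holds.*

* *$g$ fixes an apex whose image is within $\rho/2$ of a given geodesic $[\bar z,\bar z']$.*
* *$\bar z'$ has a thick lift that $g$ moves by less than $R$.*

*Proof.* By (H1), $\bar g$ moves every point of the geodesic by less than $2R$. Subdivide it into steps of length less than $R$. Lift the subdivision points to $z=z_0,z_1,\dots$, with consecutive distances less than $R$.

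If $z_i$ is thick and is moved less than $2R$ by $g$, then $z_{i+1}$ is moved less than $4R$. By (O2) it is moved exactly as far as its image. If all the $z_i$ are thick, we obtain the second alternative. Otherwise the first non-thick $z_i$ is within $\rho/2$ of an apex. This apex is moved less than $2\rho$, so it is fixed. ∎

**Lemma 4.2.** *A non-trivial element of $\bar G$ fixes at most one apex.*

*Proof.* Suppose $\bar g\neq1$ fixes apices $\bar v\ne\bar v'$. Let $\bar z\in[\bar v,\bar v']$ be at distance $\rho$ from $\bar v$. It is thick, so we may choose lifts $z,g$ with $d(gz,z)<R$. Apply Lemma 4.1 towards $\bar v$ and towards $\bar v'$. We find that $g$ fixes one apex lying over $\bar v$ and another that does not. But distinct selected subgroups intersect trivially. ∎

**Lemma 4.3.** *The action of $\bar G$ on $\bar X$ is admissible, and its elements of infinite order have stable length at least $\varepsilon$. Each finite subgroup of $\bar G$ lies in the image of a finite or selected subgroup of $G$.*

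*Proof.* Condition (A1) is part of Theorem 2.2.

A finite subgroup of $\bar G$ moves some point $\bar z$ by at most $\sigma$. If $\bar z$ is not thick, the subgroup fixes an apex. If $\bar z$ is thick, then by (O2) the lifts that move $z$ by less than $2\sigma$ form an isomorphic finite subgroup of $G$. This proves the last claim, and shows that finite subgroups are cyclic of odd order.

Let $\bar f\ne1$ have finite order. If it fixes an apex, then so does its centraliser, by Lemma 4.2, and the centraliser is finite. Otherwise lift $\langle\bar f\rangle$ at a thick point $z$ as above, and let $\bar h$ commute with $\bar f$. Lemma 4.1 with $\bar z'=\bar h\bar z$ gives a lift $h$ such that $f$ moves $hz$ by less than $R$. By (O2), $[f,h]=1$. So $C(\bar f)$ is the image of the finite group $C(f)$. This proves (A2).

Suppose that non-commuting elements $\bar g,\bar h$ violate (A3). By (H1) they move two points at distance $A$ by at most $7\sigma$. Hence they move by at most $14\sigma$ two points in the image of $\lambda X$, whose distance is between $A-7\sigma$ and $A+7\sigma$. Lift these points to $z,z'\in\lambda X$ with $d_{\dot X}(z,z')<A+8\sigma$. Choose lifts $g,h$ that move $z$ by less than $15\sigma$.

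By (O2), $g$ and $h$ move both $z$ and $z'$ by at most $14\sigma$. By (2.1), their displacements in $\lambda X$ are at most $\pi\sinh(8\sigma)$. Lemma 2.4 now gives
$$A-7\sigma\le\lambda(A+2\sigma)+10\pi\sinh(8\sigma),$$
contrary to the definition of $A$.

Finally, let $\bar g$ have infinite order and $\ell(\bar g)<\varepsilon$. By (H3), a point on its axis is moved at most $2\sigma$ by each of $\bar g,\dots,\bar g^J$. By (O3) this point is within $\sigma$ of the image of some $z\in\lambda X$. Choose a lift $g$ moving $z$ by less than $5\sigma$. By (O2) and induction, each of $g,\dots,g^J$ moves $z$ by at most $4\sigma$. So $J\lambda\ell(g)\le\pi\sinh(3\sigma)$, and $\ell(g)<1$. Then $C(g)$ is finite or selected, so $\bar g$ has finite order, a contradiction. ∎

**Lemma 4.4.** *Let $C,C'$ be maximal cyclic subgroups of $G$ with $\lambda\ell(C),\lambda\ell(C')\le M_2$. Their images are non-trivial maximal cyclic subgroups of $\bar G$. If the images are conjugate, then so are $C$ and $C'$.*

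*Proof.* Generators $g,g'$ each move some point of $\lambda X$ by less than $R/2$, so their images are non-trivial by (O2). If $C$ is selected, its image is an apex stabiliser, which is maximal cyclic by Lemma 4.2.

Otherwise $g$ fixes no apex. Let $\bar f$ generate $C(\bar g)$. By (H2) or (H3), there is a point $\bar z'$ moved less than $R$ by both $\bar f$ and $\bar g$. Lemma 4.1 gives a thick lift $z'$ moved less than $R$ by $g$. Choose a lift $f$ that also moves $z'$ by less than $R$. By (O2), $[f,g]=1$, so $f\in C$. This proves the first claim.

For the second, we may assume that the images are equal. Suppose that one of the subgroups, say $C$, is selected, with apex $v$. Lemma 4.1, applied to $g'$ and $\bar v$, shows that $g'$ fixes an apex. This apex lies over $\bar v$ by Lemma 4.2, so $C'$ is conjugate to $C$.

If neither is selected, choose a point moved less than $R$ by both $\bar g$ and $\bar g'$. It has thick lifts moved less than $R$ by $g$ and by $g'$ respectively. After conjugating $g'$ by an element of $K$, we may assume that these lifts coincide. Then $[g,g']=1$ by (O2), so $C=C'$. ∎

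**Lemma 4.5.** *A non-commuting pair in $\bar G$ of energy at most $t\le M_1$ has a lift $\mathbf x$ with $\lambda E(\mathbf x)\le\varphi(t)$.*

*Proof.* The pair moves some point by at most $t+1/2$. Hence it moves a point in the image of $\lambda X$ by at most $2t+1$. Apply (O1) and (2.1). ∎

### 4.2. Labels

A *labelling* of $G$ is a conjugation-invariant function $T$ from its maximal cyclic subgroups to $\mathcal T$ with the following two properties. We write $T(g)$ for $T(C(g))$.

* **(L1)** For each non-commuting pair $\mathbf x=(x,y)$, the element $w(\mathbf x)$ generates its centraliser, and $T(w(\mathbf x))=(T(x),T(y))$.
* **(L2)** Non-commuting pairs $\mathbf x,\mathbf x'$ such that $w(\mathbf x)$ commutes with $w(\mathbf x')$ are conjugate.

**Proposition 4.6.** *A labelling of $G$ gives a labelling of $\bar G$ in which the image of each short subgroup keeps its label. Moreover, if $\bar{\mathbf x}$ is non-commuting and $w(\bar{\mathbf x})$ has finite order, then $\bar{\mathbf x}$ has a lift $\mathbf x$ with $\langle w(\mathbf x)\rangle$ finite or selected.*

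*Proof.* Call the images of short subgroups *old*, and give them their former labels. This is well defined by Lemma 4.4. All finite maximal cyclic subgroups of $\bar G$ are old, by Lemma 4.3.

Let $\bar{\mathbf x}$ be non-commuting. Suppose that $E(\bar{\mathbf x})<E_0$, or that $w(\bar{\mathbf x})$ lies in an old subgroup. We claim that $\bar{\mathbf x}$ has a lift $\mathbf x=(x,y)$ such that $\langle w(\mathbf x)\rangle$, $C(x)$ and $C(y)$ are short.

If $E(\bar{\mathbf x})<E_0$, Lemma 4.5 gives a lift with $\lambda\ell(w(\mathbf x))\le|w|\varphi(E_0)=M_1$. Otherwise Proposition 3.6 shows that $w(\bar{\mathbf x})$ generates the old subgroup, and that $E(\bar{\mathbf x})<\ell(w(\bar{\mathbf x}))\le M_1$. Lemma 4.5 then gives a lift with $\lambda\ell(w(\mathbf x))\le M_2$. By (L1) and Lemma 4.4, $\langle w(\mathbf x)\rangle$ is conjugate to a short subgroup, so it is short.

In either case, Proposition 3.6 gives $E(\mathbf x)\le\max\{E_0,\ell(w(\mathbf x))\}\le M_1/\lambda$. Hence $C(x)$ and $C(y)$ are short, which proves the claim.

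By the claim and Lemma 4.4, (L1) holds for these pairs, their values of $w$ generate old subgroups, and (L2) holds among them. The last assertion of the proposition follows from the claim and Lemmas 4.3 and 4.4.

It remains to label the other maximal cyclic subgroups $C$, which we do by induction on $\ell(C)$. There are only finitely many lengths below any bound, by (A1). If $C$ contains $w(\bar{\mathbf x})$ for a non-commuting pair, then $E(\bar{\mathbf x})\ge E_0$ by the claim. By Proposition 3.6, $w(\bar{\mathbf x})$ generates $C$, the pair is unique up to conjugacy, and $C(\bar x),C(\bar y)$ have smaller length than $C$. Put $T(C)=(T(\bar x),T(\bar y))$. If there is no such pair, put $T(C)=\bullet$. ∎

### 4.3. Proof of Theorem C

Let $G_0=F_2$ act on its Cayley tree with edges of length $E_0$. This action is admissible, and every non-commuting pair has energy at least $E_0$. The induction at the end of the last proof therefore labels $G_0$. Iterating the construction gives labelled groups $G_0\to G_1\to\cdots$.

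Stable lengths shrink by the factor $\lambda$ at each step, so every element eventually has finite order. By Lemma 4.3, all finite orders divide $e$. As all the relators are $e$-th powers, the direct limit is $B=B(2,e)$.

By Lemma 4.4 and Proposition 4.6, a finite maximal cyclic subgroup of $G_k$ maps onto a maximal cyclic subgroup with the same label at every later stage. Any relation in $B$ holds at some finite stage, and a non-commuting pair in $B$ lifts to non-commuting pairs at all stages. Parts (1) and (2) follow, with $T(g)$ the eventual label of $g$.

For (3) we construct central extensions $\Gamma_k$ of $G_k$ by $Z$, starting with $\Gamma_0=F_2\times Z$. Since $w\in F(x,y)'$, a pair $\mathbf x$ in $G_k$ determines an element $\hat w(\mathbf x)\in\Gamma_k$, the value of $w$ on any lift.

Choose a representative $C$ of each conjugacy class of selected subgroups of $G_k$. If $C=\langle w(\mathbf x)\rangle$, put
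$$r_C=\hat w(\mathbf x)^e\,\nu(\mathbf x_\infty)^{-1},$$
where $\mathbf x_\infty$ is the image of $\mathbf x$ in $B$. This image is non-commuting, since $w(\mathbf x)$ survives in $B$ by Lemma 4.4. If $C$ is not of this form, let $r_C$ be any lift of a generator of $C^e$.

The preimage of $C$ in $\Gamma_k$ is abelian and self-normalising. So the conjugates of the pairs $(\langle r_C\rangle,Y_C)$ form a $\Gamma_k$-invariant family with one pair for each cylinder. Theorem 2.2 applies to the action of $\Gamma_k$ through $G_k$. By part (3) of that theorem, the normal closure of the elements $r_C$ meets $Z$ trivially. The quotient $\Gamma_{k+1}$ is thus a central extension of $G_{k+1}$ by $Z$. By (L2), the equation $\hat w(\mathbf x)^e=\nu(\mathbf x_\infty)$ holds in $\Gamma_{k+1}$ for *every* pair $\mathbf x$ in $G_k$ with $\langle w(\mathbf x)\rangle$ selected.

Let $\Gamma$ be the direct limit. Given a non-commuting pair in $B$, take the first stage $k+1$ at which it has a lift whose value of $w$ has finite order. By Proposition 4.6, it has a lift $\mathbf x$ to $G_k$ with $\langle w(\mathbf x)\rangle$ selected. So the required equation holds in $\Gamma$. ∎

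## 5. Detectability is $\Pi^0_2$-complete

Fix an odd prime $p$ and a power $e\ge n_0$ of $p$, and let $B=B(2,e)$. We first encode $W$ as a divisibility property of a word $z$. We then write down laws whose detectability depends on this property.

### 5.1. Counters

For a pair $\mathbf x=(x,y)$ and a tree $\tau=(\tau',\tau'')$, define

$$\mathsf s\mathbf x=(w(\mathbf x),x),\qquad \mathsf o\mathbf x=(x,w(\mathbf x)),\qquad \mathsf s\tau=(\tau,\tau'),\qquad \mathsf o\tau=(\tau',\tau).$$

On trees, $\mathsf s$ and $\mathsf o$ are injective and have disjoint images. Define the *height* by $h(\mathsf s\tau)=h(\tau)+1$, with $h=0$ outside the image of $\mathsf s$. Then $h(\mathsf o\tau)=0$ and $h((\tau',\tau''))\le h(\tau')+1$. We think of $\mathsf s$ as adding one to a counter, and of $\mathsf o$ as resetting it.

The *type* of a non-commuting pair $\mathbf x$ in $B$ is $\tau=T(w(\mathbf x))=(T(x),T(y))$. Elements with different labels do not commute. Hence $\mathsf s\mathbf x$ and $\mathsf o\mathbf x$ are non-commuting, of types $\mathsf s\tau$ and $\mathsf o\tau$. If $\mathbf x$ is a commuting pair, then so are $\mathsf s\mathbf x$ and $\mathsf o\mathbf x$.

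From an enumeration of $W$ we can compute a register machine [Min67] with registers numbered $3,\dots,k$, which halts from $(n,0,\dots,0)$ exactly when $n\in W$. It has distinguished states $\mathrm{start}$ and $\mathrm{halt}$. Each state $q\neq\mathrm{halt}$ has one instruction, of one of two kinds:

* increase register $i$ and go to $q'$;
* if register $i$ is positive, decrease it and go to $q'$, and otherwise go to $q''$.

Add two symbols $\mathrm{base}$ and $\mathrm{gen}$, and identify all states and symbols with distinct natural numbers.

Take a variable $x_0$ and pairs of variables $\mathbf x_1,\dots,\mathbf x_k$. For each state or symbol $q$, define words

$$a_i=w(\mathsf s^{q+i}\mathsf o\mathbf x_i),\qquad c_1=a_1,\qquad c_i=w(c_{i-1},a_i),\qquad \langle q;\mathbf x_1,\dots,\mathbf x_k\rangle=w(x_0,c_k)^e.$$

The last word is an $e$-th power and lies in $\gamma_4$ of the free group. Consider the following finite list of equations, in which arguments not shown are the same on both sides.

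* **(R1)** $\langle q;\dots,\mathbf x_i,\dots\rangle=\langle q';\dots,\mathsf s\mathbf x_i,\dots\rangle$ for each instruction of the first kind.
* **(R2)** $\langle q;\dots,\mathsf s\mathbf x_i,\dots\rangle=\langle q';\dots,\mathbf x_i,\dots\rangle$ and $\langle q;\dots,\mathsf o\mathbf x_i,\dots\rangle=\langle q'';\dots,\mathsf o\mathbf x_i,\dots\rangle$ for each instruction of the second kind.
* **(R3)** $\langle\mathrm{halt};\mathbf x_1,\mathsf s\mathbf x_2,\dots\rangle=\langle\mathrm{halt};\mathbf x_1,\mathbf x_2,\dots\rangle\langle\mathrm{gen};\mathbf x_1,\mathbf x_2,\dots\rangle$ and $\langle\mathrm{halt};\mathbf x_1,\mathsf o\mathbf x_2,\dots\rangle=1$.
* **(R4)** $\langle\mathrm{gen};\dots,\mathsf s\mathbf x_i,\dots\rangle=\langle\mathrm{gen};\dots,\mathsf o\mathbf x_i,\dots\rangle=\langle\mathrm{gen};\dots,\mathbf x_i,\dots\rangle$ for $i\ge2$.
* **(R5)** $\langle\mathrm{base};\mathsf s\mathbf x,\dots,\mathsf s\mathbf x\rangle=\langle\mathrm{base};\mathbf x,\dots,\mathbf x\rangle=\langle\mathrm{start};\mathbf x,\mathbf x,\mathbf x,\mathsf o\mathbf x,\dots,\mathsf o\mathbf x\rangle$.
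* **(R6)** $\langle\mathrm{base};\mathsf o\mathbf x,\dots,\mathsf o\mathbf x\rangle=\langle\mathrm{gen};\mathbf x,\dots,\mathbf x\rangle$.

Let $U$ consist of the words $u_1u_2^{-1}$ for these equations $u_1=u_2$, and let
$$z(x_0,\mathbf x)=\langle\mathrm{gen};\mathbf x,\dots,\mathbf x\rangle.$$

**Lemma 5.1.** *Let $G$ be any group, and let $\psi$ be a homomorphism from $G^e$ to an abelian group that kills all values of $U$ on $G$. Suppose every prime dividing $n$ lies in $W$. Then for each value $z_1$ of $z$ there is a value $z_2$ with $\psi(z_1)=\psi(z_2)^n$.*

*Proof.* It suffices to treat a prime $n\in W$. Put $\mathbf y=\mathsf s^n\mathsf o\mathbf x$, and compute modulo $\ker\psi$. By (R6) and (R5),
$$z(x_0,\mathbf x)\equiv\langle\mathrm{base};\mathbf y,\dots,\mathbf y\rangle\equiv\langle\mathrm{start};\mathbf y,\mathbf y,\mathbf y,\mathsf o\mathbf y,\dots,\mathsf o\mathbf y\rangle.$$
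Each argument has the form $\mathsf s^j\mathsf o(\cdot)$, so (R1) and (R2) let us follow the machine on input $n$. We reach $\langle\mathrm{halt};\mathbf y,\mathbf y,\dots\rangle$.

By (R3), this is a product of $n$ terms $\langle\mathrm{gen};\mathbf y,\dots\rangle$. In each of them, every remaining argument is obtained from $\mathbf x$ by applying $\mathsf s$ and $\mathsf o$. By (R4), each term is congruent to $z(x_0,\mathbf y)$. ∎

**Lemma 5.2.** *Let $r\notin W$ be a prime. There are a central extension $\Gamma$ of $B$ by $Z=\mathbb Z/r^2$ and an epimorphism $\theta\colon\Gamma\to\mathbb Z/p$ such that:*

1. *$\Gamma$ satisfies the laws $U$;*
2. *some value of $z$ generates $Z$;*
3. *$z$ is a law of $\ker\theta$.*

*Proof.* We write $Z$ additively. Elements of $W$ are units modulo $r^2$. Define unit-valued functions $\beta,\gamma\colon\mathcal T\to Z$ recursively by
$$\beta(\mathsf s\tau)=\beta(\tau),\qquad\beta(\mathsf o\tau)=\gamma(\tau),\qquad\gamma(\tau)=\beta(\tau)/h(\tau)\ \text{ if }h(\tau)\in W,$$
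with value 1 in all other cases.

Assign a value in $Z$ to each tuple $(q;\tau_1,\dots,\tau_k)$, as follows.

* For $q=\mathrm{base}$ it is $\beta(\tau_1)$, and for $q=\mathrm{gen}$ it is $\gamma(\tau_1)$.
* For a state $q$, it is $h(\tau_2)\gamma(\tau_1)$ if the machine halts when started in state $q$ with registers $h(\tau_3),\dots,h(\tau_k)$. Otherwise it is $\beta(\tau_1)$.

These values satisfy (R1)–(R6) with types in place of pairs. Only the last equality of (R5) needs comment. If $h(\tau)\in W$, its right side is $h(\tau)\gamma(\tau)=\beta(\tau)$. If not, the machine does not halt, and the right side is again $\beta(\tau)$.

Let $\mathbf x_1,\dots,\mathbf x_k$ be non-commuting pairs in $B$, of types $\tau_1,\dots,\tau_k$. Then $T(a_i)=\mathsf s^{q+i}\mathsf o\tau_i$ has height $q+i$. Inductively, $T(c_{i-1})$ has height at most $q+i-1$. So $c_{i-1}$ and $a_i$ do not commute, and $T(c_i)=(T(c_{i-1}),T(a_i))$. It follows that $T(c_k)$ determines $(q;\tau_1,\dots,\tau_k)$.

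Fix an epimorphism $\theta\colon B\to\mathbb Z/p$. For a non-commuting pair $(x_0,c)$, let $\nu(x_0,c)$ be the value of the tuple determined by $T(c)$, provided that there is such a tuple and that $\theta(x_0)\ne0$. Otherwise let it be 0. Take $\Gamma$ from Theorem C(3), and pull $\theta$ back to it.

Elements of $\Gamma$ whose images commute in $B$ lie in the preimage of a cyclic group, so they commute. Hence $\langle q;\mathbf x_1,\dots,\mathbf x_k\rangle$ is trivial in $\Gamma$ if some $\mathbf x_i$ commutes in $B$. It is also trivial if $\theta(x_0)=0$.

In the remaining case, the image of $c_k$ generates its centraliser in $B$ and lies in $\ker\theta$. So it does not commute with the image of $x_0$, and $\langle q;\mathbf x_1,\dots,\mathbf x_k\rangle$ equals the assigned value.

All the terms of any one equation involve the same variables, so they fall into the same case. This proves (1) and (3). Part (2) holds because $\gamma$ takes unit values. ∎

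### 5.2. The laws

Let $\kappa=[x^e,y_1,y_2,y_3]$. Consider the following laws, where different entries of a commutator are written in disjoint variables.

* **(V1)** $[x_1^e,x_2^e,x_3^e,x_4^e]$.
* **(V2)** $[\kappa,\kappa]$.
* **(V3)** $[\kappa,u]$ for $u\in U$.
* **(V4)** $[x^e,\kappa,z]$ and $[x^e,z,z]$.

Their product, in disjoint variables, is the law $v_W$. It is equivalent to the whole list and is computable from the machine.

For a group $G$, put $P=G^e$ and $N=[P,{}_3G]$, the subgroup generated by the values of $\kappa$. Then (V1) says that $P$ has class at most 3, (V2) that $N$ is abelian, and (V3) that the values of $U$ centralise $N$.

**Proposition 5.3.** *If $r\neq p$ is a prime outside $W$, there is a group $G$ such that $G^p$ and $G^r$ satisfy $v_W$ but $G$ does not.*

*Proof.* Take $\Gamma$ and $\theta$ from Lemma 5.2. Let $c$ be a value of $z$ that generates $Z$. Let $I$ be the augmentation ideal of $\mathbb F_r[\Gamma]$, and put
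$$\zeta=c-1,\qquad M=\mathbb F_r[\Gamma]/\zeta^2I,\qquad G=M\rtimes\Gamma.$$

The algebra $\mathbb F_r[\Gamma]$ is free over $\mathbb F_r[Z]=\mathbb F_r[\zeta]/(\zeta^{r^2})$. So the annihilator of $\zeta^2$ is generated by $\zeta^{r^2-2}$, and lies in $I$. Hence $\zeta^2\notin\zeta^2I$. The element $t\in M$ represented by 1 is an $e$-th power, and $[t,c,c]=\zeta^2\neq0$. Thus $G$ fails (V4).

We have $P\le M\rtimes Z$, which has class at most 3 because $M\zeta^3=0$. The subgroup $N$ and all values of $U$ lie in the abelian group $M$. So $G$ satisfies (V1)–(V3).

The subgroup $G^p$ lies in $M\rtimes\ker\theta$. There the values of $z$ lie in $M$, as does $[P,P]$, so (V4) holds. The subgroup $G^r$ lies in $MI\rtimes\Gamma$. There all $e$-th powers lie in $MI\rtimes Z$, which has class at most 2, so (V4) holds again. ∎

**Proposition 5.4.** *Let $m,n$ be coprime with $p\nmid n$, and let $G^m$ and $G^n$ satisfy $v_W$. Then $G$ satisfies $v_W$ in each of the following cases:*

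* *(a) $p\nmid m$;*
* *(b) every prime dividing $n$ lies in $W$;*
* *(c) $G$ is finite.*

*Proof.* Put $H=G^n$. As $e$ and $n$ are coprime, $G=HP$.

*Step 1: $G$ satisfies (V1).* The normal subgroups $(G^m)^e$ and $(G^n)^e$ have class at most 3, and their product is $P$. So $P$ is nilpotent, say of class $d$, by Fitting's theorem. The quotient $P/(G^m)^e$ is generated by elements of order dividing $m$, so $P^{m^d}\le(G^m)^e$. Likewise $P^{n^d}\le(G^n)^e$. Nilpotency class is detectable [Gar17, §3], so $P$ has class at most 3.

*Step 2: if $v$ is a law of $H$, each value of $v$ on $G$ has order dividing a power of $n$.* Write the arguments as $h_it_i$, with $h_i\in H$ and $t_i\in P$. Since $v(h_1,h_2,\dots)=1$, there are conjugates $b_1,\dots,b_s$ of the elements $t_i^{\pm1}$ such that
$$v(h_1t_1^j,h_2t_2^j,\dots)=b_1^j\cdots b_s^j\qquad\text{for all }j\in\mathbb Z.$$
This is trivial when $n\mid j$. In a finite quotient of $\langle b_1,\dots,b_s\rangle$ of order coprime to $n$, choose such a $j$ congruent to 1 modulo the order. We see that $b_1\cdots b_s$ is trivial there, and (N2) applies.

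In case (a), Step 2 also applies with $m$ in place of $n$, which finishes the proof. In the other cases, Step 2 shows that it suffices to prove that the values of (V2)–(V4) are $p$-elements. We may therefore factor out the $p$-elements of $P$, and assume that $p$-th roots in $P$ are unique.

*Step 3: each element of $N$ has a $p$-power in $L=[H^e,{}_3H]$.* For this step only, factor out the normal subgroup of elements of $P$ that have a $p$-power in $L$. Then $P$ still has no $p$-torsion, and $H^e\le Z_3(H)$. We must show that $N=1$.

Put $Q=P\cap H$ and $Q_i=Q\cap Z_i(H)$. We claim that no $Q/Q_i$ has $p$-torsion. Suppose this holds for $i$, and let $g\in Q$ with $g^p\in Q_{i+1}$. For $h\in H$ we have $(g^h)^p\equiv g^p$ modulo $Q_i$. By (N1), $g^h\equiv g$, so $g\in Q_{i+1}$. This proves the claim. As $Q^e\le Q_3$, we obtain $Q\le Z_3(H)$.

The group $G/H$ is a quotient of $P$, so $N\le\gamma_4(G)\cap P\le Q$. Thus both of the normal subgroups $H$ and $P$ act nilpotently on $N$. Hence so does $G=HP$, and $[P,{}_jG]=1$ for some $j$.

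If $i\ge3$ and $[P,{}_{i+1}G]=1$, then the central commutator $[t,g_1,\dots,g_i]$, with $t\in P$, is multiplicative in each entry. Its $e^i$-th power is $[t,g_1^e,\dots,g_i^e]\in\gamma_4(P)=1$. So $[P,{}_iG]=1$. Descending induction gives $N=1$.

*Step 4: $G$ satisfies (V2) and (V3).* By uniqueness of roots, an element of $P$ that centralises $L$ also centralises $N$. Since $L$ is abelian, $L$ centralises $N$, and then $N$ is abelian.

We have $P/N\le Z_3(G/N)$ and $G=HP$. So by (N3), each value on $G$ of a word in $U\cup\{z\}$ is congruent modulo $N$ to a value of the same word on $H$. The values of $U$ on $H$ centralise $L$, and hence $N$. Therefore so do the values of $U$ on $G$.

*Step 5: $G$ satisfies (V4).* Since $P$ has class at most 3, triple commutators in $P$ are multiplicative in each entry. Let $a\in P$, and let $b$ be a value of $\kappa$ or of $z$. Then $b\in P\cap\gamma_4(G)$, so $[a,b]\in N$ by (N3). By Step 4, the homomorphism
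$$\psi\colon P\to\gamma_3(P),\qquad\psi(g)=[a,b,g],$$
kills $N$ and all values of $U$. We must show that it kills each value $z_1$ of $z$.

In case (b), Lemma 5.1 gives a value $z_2$ of $z$ with $\psi(z_1)=\psi(z_2)^n$. By Step 4 we may take $z_2$ to be a value on $H$. Also $b=b'b''$, where $b'$ is trivial or a value of $z$ on $H$, and $b''\in N$. By Step 3, $(b'')^{p^j}\in L$ for some $j$. As $a^{ne}\in H^e$, the laws (V4) in $H$ give
$$\psi(z_1)^{ep^j}=[a^{ne},b',z_2]^{p^j}\,[a^{ne},(b'')^{p^j},z_2]=1.$$
Hence $\psi(z_1)=1$.

In case (c), the finite group $G/N$ is nilpotent, because $P/N\le Z_3(G/N)$ and $G/P$ is a $p$-group. Its $p'$-part lies in $P/N$, so it has class at most 3. Hence $z_1\in\gamma_4(G)$ has a $p$-power in $N$, and again $\psi(z_1)=1$. ∎

### 5.3. Proofs of the main results

*Proof of Theorem A.* Since $m$ and $n$ are coprime, we may assume that $p\nmid n$. Suppose that $p\mid m$ and that some prime $r\notin W$ divides $n$. Then $G^m\le G^p$ and $G^n\le G^r$, so Proposition 5.3 shows that $v_W$ is not $(m,n)$-detectable. In every other case it is $(m,n)$-detectable, by Proposition 5.4(a) and (b). The last assertion is Proposition 5.4(c). ∎

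*Proof of Corollary B.* The upper bounds follow from Lemma 2.1.

For (1), take $p=3$. Given a Turing machine, let $W$ contain the $j$-th prime other than 3 exactly when the machine halts on input $j$. By Theorem A, $v_W$ is detectable in power subgroups if and only if the machine halts on every input. This last problem is $\Pi^0_2$-complete [Soa87, Chapter IV].

For (2), let $p$ be an odd prime dividing $mn$. Let $W$ consist of all primes if a given machine halts on empty input, and let it be empty otherwise. Then $v_W$ is $(m,n)$-detectable exactly when the machine halts.

For (3), take $p=3$ and a recursively enumerable set $W$ that is not recursive. ∎

**Remark 5.5.** We have not made $n_0$ explicit, since $E_0$ comes from a limiting argument. This does not affect the existence of the algorithm, which needs only the fixed word $w$ and the fixed integer $e$.

## 6. Open problems

Corollary B rules out an effective classification of all detectable laws, but it does not settle any particular classical law. Gardam's question about Engel laws [Gar17, Question 4] is not answered here.

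**Question 1.** Is there a $k$ for which the $k$-Engel law is not detectable in power subgroups?

Our laws use several variables for each register of a machine.

**Question 2.** Is detectability undecidable for laws in two variables?

In Theorem A, every failure involves the fixed prime $p$.

**Question 3.** Which recursively enumerable sets of coprime pairs have the form $\{(m,n): v\text{ is }(m,n)\text{-detectable}\}$ for some law $v$?
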